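# An elementary proof of Ambro's sharp bound for the α-invariant of toric log Fano varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ambro's sharp lower bound for the α-invariant of a toric log Fano variety in terms of its minimal log discrepancy. Log canonicity is checked directly from the definition, by differentiating a Laurent polynomial until a single monomial remains. Beyond the basic toric dictionary, the only theorem quoted is Minkowski's convex body theorem.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. We write $a(E;X,B)$ for the log discrepancy of a prime divisor $E$ over $X$. The number $\operatorname{mld}(X,B)$ is its infimum over all $E$, exceptional or not. For a real number $q\ge1$, put
$$u_1=q,\qquad u_{i+1}=u_i(1+u_i).$$

**Theorem.** *Let $X$ be a proper toric variety of dimension $d\ge 1$. Let $B$ be an effective invariant $\mathbb Q$-divisor such that $-(K_X+B)$ is $\mathbb Q$-Cartier and nef, and suppose $\operatorname{mld}(X,B)\ge 1/q$. Then every effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-(K_X+B)$ satisfies*
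$$\operatorname{lct}(X,B;D)\ \ge\ \frac{q}{u_{d+1}}.$$

Taking $q$ an integer and $D=D_n/n$ with $D_n\in|-nK_X-nB|$ gives $\gamma(X,B)\ge q/u_{d+1}$. This is Ambro's main theorem [Am, Theorem 0.1], including its weak Fano form [Am, Theorem 5.1].

### Previous proofs

Ambro's proof, the only proof of the full statement that I know of, has two halves.

**(A) Reduction to invariant divisors.** In [Am, §§1–3] this rests on a product theorem for thresholds, proved with inversion of adjunction and Hironaka's flattening. The product theorem is applied after a $\mathbb Q$-factorialization and finite toric covers.

Without boundary, versions of this reduction are due to Song [Son], Cheltsov–Shramov [CS], Delcroix [De] and Blum–Jonsson [BJ, Theorem F]. The quickest known route degenerates $D$ to an invariant divisor. It depends on the semicontinuity theorem for log canonical thresholds in families.

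**(B) A sharp bound on the asymmetry of a polytope.** The method goes back to Hensley [He]. The sharp bound for lattice polytopes with one interior lattice point is due to Averkov–Krümpelmann–Nill [AKN], building on Averkov's product-sum inequalities [Av].

The general case is in [Am, §§4–5]. It passes to the polar polytope and reduces to a simplex. It then combines a weighted application of Minkowski's theorem with Soundararajan's Muirhead-type inequality [Sou].

### What is new

The bound is Ambro's. The contribution here is the proof.

1. **Half (A) is replaced by one elementary inequality**, Lemma 1, proved by triangularizing a matrix over a discrete valuation ring. It needs no families, semicontinuity, inversion of adjunction, vanishing theorem, resolution of singularities, $\mathbb Q$-factorialization or finite cover. I have not found this argument in the literature.

   Bounding a valuation by differentiation is a known idea. It gives a bound by the total degree on projective space in [BDY, Lemma 2.6], where it is attributed to [Ji]. Applied as it stands, that idea would lose a factor $d$ here. The triangularization removes this loss.

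2. **Half (B) is reduced to one short lemma**, Lemma 2. It keeps the use of Minkowski's theorem from [Av, Am], but is phrased through a single monotone function. This removes the polar polytope, the barycentric coordinates, the weights coming from $B$, and the determinant lemma. The Muirhead-type inequality is replaced by one summation by parts, a folklore device for Egyptian fraction estimates.

### Standard facts used

**Minkowski's theorem.** A convex subset of $\mathbb R^l$ that is symmetric about $0$ and has volume greater than $2^l$ contains a nonzero point of $\mathbb Z^l$.

**Toric notation** (see [CLS, §§4.3, 6.1, 6.3, 8.2, 11.4]). Let $M$ be the character lattice and $N$ its dual. For each ray $\rho$ of the fan, let $e_\rho\in N$ be its primitive generator and $E_\rho$ the corresponding prime divisor. Let $\omega$ be the wedge product of the forms $d\chi^m/\chi^m$, for $m$ in a basis of $M$.

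We take $K_X=\operatorname{div}\omega=-\sum E_\rho$ and write
$$L=-(K_X+B)=\sum_\rho a_\rho E_\rho,\qquad 1/q\le a_\rho\le 1 .$$

* **(T1)** If $nL$ is integral and $nL+\operatorname{div}f\ge0$, then $f$ is a Laurent polynomial. Each *exponent* of $f$, meaning each $m\in M$ such that $\chi^m$ occurs in $f$, satisfies $\langle m,e_\rho\rangle\ge -na_\rho$ for all $\rho$.
* **(T2)** Let $A\colon N_{\mathbb R}\to\mathbb R$ be the function that is linear on each cone and has $A(e_\rho)=a_\rho$. It is convex because $L$ is nef. For primitive $e\in N$, the number $A(e)$ is the log discrepancy of the toric valuation defined by $e$.

Thus $A$ is sublinear (subadditive and positively homogeneous), positive away from $0$, and at least $1/q$ on $N\setminus\{0\}$.

## 2. Comparing a polynomial with its monomials

Fix a prime divisor $E$ on a normal variety $Y$ with a proper birational morphism $\pi\colon Y\to X$. Put
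$$v=\operatorname{ord}_E,\qquad \kappa=1+\operatorname{ord}_E(\omega).$$
For an $\mathbb R$-Cartier divisor $G$ on $X$, let $v(G)$ be the coefficient of $E$ in $\pi^*G$. With $K_Y=\operatorname{div}_Y\omega$, the definition of the log discrepancy reads
$$a(E;X,B)=\kappa+v(L).\tag{1}$$

**Lemma 1.** *Let $e_1,\dots,e_d\in N$ be linearly independent, let $W\ge0$, and let $f$ be a nonzero Laurent polynomial. Suppose that each function $\langle\,\cdot\,,e_i\rangle$ takes at most $W+1$ values on the exponents of $f$. Then every exponent $m$ of $f$ satisfies*
$$v(f)\le v(\chi^m)+W\kappa .$$

*Proof.* Let $R=\mathcal O_{Y,E}$. Call a $k$-derivation $\theta$ of $k(X)$ *logarithmic* if $v(\theta g)\ge v(g)$ for all $g$. These derivations form an $R$-module.

Choose local coordinates $t_1,\dots,t_d$ at a general point of $E$, with $E=\{t_1=0\}$. Put
$$\theta_1=t_1\,\partial/\partial t_1,\qquad \theta_i=\partial/\partial t_i\quad(i\ge2).$$
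These are logarithmic, as one sees by writing $g$ as a power of $t_1$ times a unit of $R$.

Let $\xi_j$ be the derivation with $\xi_j\chi^{m'}=\langle m',e_j\rangle\chi^{m'}$ for all $m'\in M$. Since $\omega(\xi_1,\dots,\xi_d)=\det(e_1,\dots,e_d)$ is a nonzero constant, we can write
$$\theta_i=\sum_j p_{ij}\,\xi_j\quad\text{with }p_{ij}\in k(X),\qquad v\bigl(\det(p_{ij})\bigr)=v\bigl(\omega(\theta_1,\dots,\theta_d)\bigr)=\kappa .$$
Each $p_{ij}$ lies in $R$. Indeed, it is a constant multiple of $\theta_i\chi^{m'}/\chi^{m'}$, where $m'\neq0$ is orthogonal to all of $e_1,\dots,e_d$ except $e_j$.

Since $R$ is a discrete valuation ring, we can make $(p_{ij})$ lower triangular by swapping rows and adding $R$-multiples of one row to another. These operations keep the $\theta_i$ logarithmic and preserve the determinant up to sign. So we may assume
$$\theta_i=\sum_{j\le i}p_{ij}\,\xi_j,\qquad \kappa_i:=v(p_{ii})\ge0,\qquad \kappa_1+\dots+\kappa_d=\kappa .$$

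Suppose $g$ is an eigenvector of each of $\xi_1,\dots,\xi_{i-1}$, with eigenvalues in $k$. Then $p_{ii}\,\xi_i g=\theta_ig-\sum_{j<i}p_{ij}\,\xi_jg$ has valuation at least $v(g)$. Hence
$$v\bigl((\xi_i-\lambda)g\bigr)\ge v(g)-\kappa_i\qquad\text{for all }\lambda\in k.\tag{2}$$

Now start from $f$. For $i=1,\dots,d$ in turn, apply $\xi_i-\lambda$ once for each value $\lambda\ne\langle m,e_i\rangle$ taken by $\langle\,\cdot\,,e_i\rangle$ on the exponents of $f$. Stage $i$ deletes exactly the monomials $\chi^{m'}$ with $\langle m',e_i\rangle\ne\langle m,e_i\rangle$, and rescales the others.

Throughout stage $i$, the current polynomial is therefore an eigenvector of $\xi_1,\dots,\xi_{i-1}$. By (2), this stage lowers the valuation by at most $W\kappa_i$. After stage $d$ we are left with a nonzero constant multiple of $\chi^m$. Thus $v(\chi^m)\ge v(f)-W\sum\kappa_i=v(f)-W\kappa$. ∎

## 3. A lattice inequality

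Put $c_r=u_{r+1}/q$ and $y_i=1/(1+u_i)$. Since $y_i=u_i/u_{i+1}=1/u_i-1/u_{i+1}$, telescoping gives
$$y_1\cdots y_r=1-q(y_1+\dots+y_r)=1/c_r\qquad(r\ge1).\tag{3}$$
Write $S(x)$ for the sum of the coordinates of a vector $x$. Inequalities between vectors are meant coordinatewise.

**Lemma 2.** *Let $\varphi\colon\mathbb R^r\to\mathbb R$ be sublinear and positive away from $0$. Suppose that $\varphi\le1$ on the standard basis vectors and $\varphi\ge1/q$ on $\mathbb Z^r\setminus\{0\}$. Then*
$$\varphi(-x)+S(x)\le c_r\,\varphi(-x)\qquad\text{for all }x\ge0 .$$

*Proof.* The function $F(x)=q\bigl(\varphi(-x)+S(x)\bigr)$ is positively homogeneous. It is also monotone on $\mathbb R^r$. Indeed, if $z\le x$, then
$$\varphi(-z)\le\varphi(-x)+\varphi(x-z)\le\varphi(-x)+S(x-z),$$
that is, $F(z)\le F(x)$.

We may assume $x\ne0$. After scaling and permuting coordinates, we have $F(x)=1$ and $x_1\ge\dots\ge x_r$. Put $s_j=\sum_{i\le j}(x_i-y_i)$. Since $q\varphi(-x)=1-qS(x)$, identity (3) shows that the assertion is equivalent to $s_r\le0$.

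Suppose it fails, and let $l$ be the first index with $s_l>0$. Then $x_l>y_l>0$. Replace $x$ by its truncation $(x_1,\dots,x_l)\in\mathbb R^l\subseteq\mathbb R^r$. By monotonicity $F(x)\le1$, so
$$\delta:=1-qS(x)\ge q\varphi(-x)>0 .$$

The inequality $\log t\ge1-1/t$ and summation by parts give
$$\sum_{i\le l}\log\frac{x_i}{y_i}\ \ge\ \sum_{i\le l}\frac{x_i-y_i}{x_i}\ =\ \frac{s_l}{x_l}+\sum_{j<l}s_j\Bigl(\frac1{x_j}-\frac1{x_{j+1}}\Bigr)\ >\ 0,$$
because both factors of each term in the last sum are nonpositive. Using (3) and $s_l>0$, we obtain
$$x_1\cdots x_l>y_1\cdots y_l=1-q(y_1+\dots+y_l)>\delta .$$

The linear map $z\mapsto z-qS(z)x$ of $\mathbb R^l$ fixes the hyperplane $S=0$ pointwise and sends $x$ to $\delta x$. So it has determinant $\delta$, and the preimage of the box $\prod_{i\le l}(-x_i,x_i)$ has volume $2^lx_1\cdots x_l/\delta>2^l$.

By Minkowski's theorem this preimage contains a nonzero $z\in\mathbb Z^l$. Changing its sign if necessary, assume $S(z)\ge0$. We have $z_i<(1+qS(z))x_i$ for all $i\le l$, so $z\le\tau x$ for some $\tau$ with $0<\tau<1+qS(z)$. But $\varphi(-z)\ge1/q$ gives
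$$1+qS(z)\le F(z)\le \tau F(x)\le\tau,$$
a contradiction. ∎

## 4. Proof of the theorem

Put $c=c_d=u_{d+1}/q$. Write $D=L+\frac1n\operatorname{div}f$, with $n\ge1$ and $nL$ integral. By (T1), $f$ is a Laurent polynomial. We claim that for every exponent $m$ of $f$ and every ray $\rho$,
$$0\ \le\ a_\rho+\tfrac1n\langle m,e_\rho\rangle\ \le\ c\,a_\rho .\tag{4}$$

The lower bound is (T1). For the upper bound, the fan is complete, so $-e_\rho$ lies in one of its cones. Hence $-e_\rho=\sum_{j=1}^rx_je_{\rho_j}$, with $x_j\ge0$ and with linearly independent ray generators $e_{\rho_j}$. In particular $r\le d$.

By (T2), Lemma 2 applies to $\varphi(z)=A(\sum z_je_{\rho_j})$, for which $\varphi(-x)=a_\rho$. By (T1), $\langle m,e_{\rho_j}\rangle\ge-na_{\rho_j}\ge-n$. Therefore
$$a_\rho+\tfrac1n\langle m,e_\rho\rangle\le a_\rho+S(x)\le c_r\,a_\rho\le c\,a_\rho ,$$
which proves (4).

We use (4) in two ways. First, for each $\rho$ the integers $\langle m,e_\rho\rangle$ lie in an interval of length $nca_\rho\le nc$. So Lemma 1 applies with $W=nc$ and any $d$ linearly independent ray generators. Second, for any exponent $m$, the $\mathbb Q$-Cartier divisor $D_m=L+\frac1n\operatorname{div}\chi^m$ satisfies $D_m\le cL$.

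Hence, for every prime divisor $E$ over $X$, using (1),
$$v(D)=v(L)+\tfrac1nv(f)\ \le\ v(D_m)+c\kappa\ \le\ c\,\bigl(v(L)+\kappa\bigr)=c\cdot a(E;X,B).$$
This says that $a(E;X,B+\frac1cD)\ge0$ for all $E$. So $(X,B+\frac1cD)$ is log canonical. ∎

## 5. Sharpness

For completeness we verify Ambro's example [Am, Example 5.3], which shows that the bound is attained for every $d$ and every integer $q\ge1$.

The integers $1+u_i$ are pairwise coprime, and $c=\prod_{i\le d}(1+u_i)$ by (3). Put $w_i=c/(1+u_i)$. Then $X=\mathbb P(1,w_1,\dots,w_d)$ is well formed, and its coordinate divisors satisfy $E_i\sim w_iE_0$. Take $B=(1-\frac1q)E_0$. By (3),
$$qL=E_0+q\sum_{i\ge1}E_i\ \sim\ \Bigl(1+q\sum_i w_i\Bigr)E_0=cE_0 .$$
This divisor is ample, and it is Cartier because every $w_i$ divides $c$.

The toric pair $(X,B)$ has coefficients less than $1$, so it is klt. Its log discrepancies are therefore positive integer multiples of $1/q$, and $\operatorname{mld}(X,B)=a(E_0;X,B)=1/q$. For $D=\frac cqE_0$, the coefficient of $E_0$ in $B+tD$ exceeds $1$ as soon as $t>1/c$. Hence $\gamma(X,B)=1/c=q/u_{d+1}$.
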